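\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.2in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Claim}[Theorem]{Claim}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathbb M}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\CCM}{\mathrm{CCM}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\ant}{\mathrm{ant}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
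\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{The inverse Galois problem for compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the inverse Galois problem for the theory $\CCM$ of compact complex manifolds, posed by Jaoui, Jimenez and Pillay. Every algebraic group over the nonstandard complex field is the Galois group of a stationary type internal to the projective line. The group need not be connected, linear, or defined over $\C$.

We also prove that every connected complex algebraic group occurs over one fixed strongly minimal base, which can be any two-dimensional torus of algebraic dimension zero. Finally, we show that the general solution needs non-K\"ahler manifolds: a generic principally polarized abelian variety of dimension at least three is never the Galois group of a fibration of compact K\"ahler manifolds.
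\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns a question on which definable Galois theory meets the theory of holomorphic bundles on nonalgebraic manifolds.

On the model-theoretic side, let $\CC$ be the interpretation of the complex field in a saturated model of $\CCM$. A type internal to $\CC$ (equivalently, to the projective line) has a Galois group, which is definably isomorphic to an algebraic group over $\CC$. For the generic fibre of a fibration, this group measures the failure of uniform relative internality. Jaoui, Jimenez and Pillay \cite[Section 4.3]{JJP} proved that $PGL_2$ occurs, over the generic point of a strongly minimal surface, and deduced that $\CCM$ fails the strong canonical base property. They asked which algebraic groups occur \cite[Problem 4.12]{JJP}. Moosa and Pillay \cite{MP} have since developed this Galois theory systematically. Using appendices by Campana and Toma, they added simple abelian varieties, the multiplicative group, and certain subgroups of $PGL_{2n}$ of arbitrarily large dimension to the list.

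On the geometric side, a large Galois group means a bundle with few meromorphic reductions. The relevant examples go back to the rank two bundles without line subsheaves of Elencwajg and Forster \cite{EF}, and to the strongly irreducible bundles of Toma \cite{Toma}, on which the example of \cite{JJP} rests.

There is a further aspect. An algebraic group over $\CC$ is the generic member of a family of complex algebraic groups, and that family may vary in moduli and degenerate. To realize such a group one has to twist the whole family while keeping the total space compact. Kodaira's nonalgebraic elliptic surfaces \cite{Kodaira} are the classical instance of such a twist.

Our results are as follows.

Section 3 restates the problem in terms of what we call \emph{full} torsors. We prove some closure properties, and show that fullness passes from a Zariski dense set of standard fibres of a family to its generic fibre.

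In Section 4 we fix an arbitrary two-dimensional complex torus $Y$ of algebraic dimension zero. It is strongly minimal and locally modular, so this is the setting in which \cite{JJP} obtains $PGL_2$. We prove that \emph{the connected Galois groups over the generic point of $Y$ are exactly the connected complex algebraic groups} (Theorem \ref{torus}).

In Section 5 we answer the question of \cite{JJP} completely: \emph{every algebraic group over $\CC$ is the Galois group of a stationary $\CC$-internal type} (Theorem \ref{main}). The main step is to twist an arbitrary family of connected commutative groups along a non-K\"ahler family of tori.

In Section 6 we restrict to spaces of K\"ahler type. All linear groups over $\CC$ and all connected complex algebraic groups still occur, but \emph{a generic principally polarized abelian variety of dimension at least $3$ does not} (Theorem \ref{kahler}).

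Several classical techniques enter the proofs, and we give their sources where they are used.

\section{Preliminaries}

We refer to \cite{Moosa, MP, PS} for the model theory of $\CCM$. The standard model $M$ has all its elements named, and $\MM$ is a saturated elementary extension. The theory is totally transcendental and eliminates quantifiers and imaginaries. Its $\emptyset$-definable maps are piecewise meromorphic. By a \emph{compact variety} we mean a reduced and irreducible compact complex space.

The field $\CC$ is stably embedded, and its induced structure is that of an algebraically closed field with constants for $\C$. In particular, definable subgroups and definable homomorphisms of algebraic groups over $\CC$ are algebraic. Let $B$ be a small set of parameters. By stable embeddedness, tuples with the same type over $B\cup\CC$ are conjugate under $\Aut(\MM/B,\CC)$, and the tuples fixed by this group lie in $\dcl(B,\CC)$. The \emph{Galois group} of a $\CC$-internal type $p\in S(B)$ is the group of permutations of $p(\MM)$ induced by $\Aut(\MM/B,\CC)$. It is identified with a $B$-definable group, and it is definably isomorphic to an algebraic group over $\CC$. We consider it up to definable isomorphism.

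If $b$ is a generic point of a compact variety $Y$, then $\dcl(b)\cap\CC$ is the field of meromorphic functions on $Y$. We write $a(Y)=0$ when this field is $\C$. This condition is preserved under finite products.

\begin{Fact}\label{azero}
Suppose $a(Y)=0$. Then all generic points $b$ of $Y$ have the same type over $\CC$, and the prime model $N$ over $b$ satisfies $\CC(N)=\C$.
\end{Fact}

Indeed, a $b$-definable subset of $\CC^k$ has its code in $\dcl(b)\cap\CC=\C$, and both statements follow.

We will use two results on algebraic groups, for which see \cite[Section 5]{Brion}. The first is due to Rosenlicht.

\begin{Fact}\label{groups}
Let $G$ be a connected algebraic group over an algebraically closed field of characteristic $0$.
\begin{itemize}
\item[(i)] $G=G_{\aff}\,G_{\ant}$, where $G_{\aff}$ is the largest connected linear subgroup, and $G_{\ant}$ is a connected central subgroup with no nontrivial linear quotient.
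\item[(ii)] $G$ is a dense open subset of a projective variety $\overline G$ to which the action of $G$ by left translation extends.
\end{itemize}
\end{Fact}

By (ii), a holomorphic principal $G$-bundle $P$ on a compact complex manifold is a definable object. It is Zariski open in the compact space $P\times^G\overline G$, and in local trivializations one sees that the graph of the action has analytic closure. The same applies to the bundles associated with equivariantly compactified $G$-varieties. For a representation $V$ of $G$, we write $P(V)$ for the associated vector bundle.

\section{Full torsors}

The arguments of this section are model-theoretic. Lemmas \ref{types}, \ref{subquotient} and \ref{sections} are forms of the usual Galois correspondence; compare \cite[Section 4.3]{JJP} and \cite{MP}.

Let $G$ be an algebraic group over $\CC$. A \emph{$G$-torsor over $B$} is a nonempty definable set $T$ with a definable, free and transitive right action of $G$, where all the data are defined over $B$.

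\begin{Definition}
The torsor $T$ is full over $B$ if it has no proper nonempty subset definable over $B\cup\CC$. Equivalently, $\Aut(\MM/B,\CC)$ is transitive on $T$.
\end{Definition}

Fix $a\in T$. The rule $\sigma(a)=ag_\sigma$ defines a homomorphism $\Aut(\MM/B,\CC)\to G$, whose image we call $H_a$. This image is the intersection of the left stabilizers of the sets $\{g: ag\in X\}$, for $X\subseteq T$ definable over $B\cup\CC$. So $H_a$ is an algebraic subgroup, and $T$ is full if and only if $H_a=G$. If $q:G\to G'$ is a surjective homomorphism defined over $B$, the corresponding subgroup for $T/\ker q$ is $q(H_a)$.

Let $n=[G:G^0]$. The permutations of $G$ commuting with right translation by $G^0$ form the wreath product $G^0\wr\Sn$. So left translation gives a closed embedding
\begin{equation}\label{KK}
G\hookrightarrow G^0\wr\Sn .
\end{equation}

\begin{Lemma}\label{types}
If there is a full $G$-torsor over $B$, then $G$ is the Galois group of a stationary $\CC$-internal type over $Bc$, for some tuple $c$ from $\CC$. If $G$ is connected, no $c$ is needed.
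\end{Lemma}

\begin{proof}
If $G$ is connected, the torsor $T$ has Morley degree $1$ and isolates a complete type over $B$. This type is as required.

In general, by \eqref{KK}, $G$ acts faithfully on the irreducible variety $X=(G^0\times\mathbb A^1)^n$. Let $c$ define this action. For $a\in T$, the map $x\mapsto[a,x]$ is a definable bijection from $X$ to $T\times^GX$. So the generic type $p$ of $T\times^GX$ over $Bc$ is stationary and $\CC$-internal. Through this bijection, $\sigma\in\Aut(\MM/B,\CC)$ acts as $g_\sigma$, and $p(\MM)$ becomes a Zariski dense subset of $X$. Hence the Galois group of $p$ is $H_a=G$.
\end{proof}

\begin{Lemma}\label{subquotient}
The class of algebraic groups over $\CC$ having a full torsor over some set of parameters is closed under quotients and algebraic subgroups.
\end{Lemma}

\begin{proof}
Let $T$ be a full $G$-torsor over $B$, and let $H\leq G$ be defined over a tuple $c$ from $\CC$. If $H$ is normal, then $T/H$ is a full $G/H$-torsor over $Bc$. For arbitrary $H$, let $a\in T$ and let $e$ be a code for $aH$. An element of $\Aut(\MM/B,\CC)$ taking $a$ to $ah$, with $h\in H$, preserves $aH$ and so fixes $e$. Thus $aH$ is a full $H$-torsor over $Bce$.
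\end{proof}

Now let $G$ be a complex algebraic group and $Y$ a compact variety. A \emph{$G$-torsor on $Y$} is a $\emptyset$-definable family $T=(T_y)$ of disjoint $G$-torsors, indexed by a nonempty Zariski open subset of $Y$. We call it \emph{full} if $T_b$ is full over $b$ for $b$ generic. When $a(Y)=0$, we choose $a\in T_b(N)$, with $N$ prime over $b$, and call $H_a$ \emph{the group of $T$}.

\begin{Lemma}\label{sections}
Suppose $a(Y)=0$. Then the group $H$ of $T$ is defined over $\C$. For a complex $G$-variety $X$, the map $x\mapsto[a,x]$ is a bijection between $X(\C)^H$ and the set of points of $T_b\times^GX$ lying in $\dcl(b)$, that is, the set of meromorphic sections of $T\times^GX$.
\end{Lemma}

\begin{proof}
The code of $H$ lies in $\dcl(a,b)\cap\CC\subseteq\CC(N)=\C$. If $[a,x]\in\dcl(b)$, then $x\in X(N)=X(\C)$, and $x$ is fixed by $H$. Conversely, if $x\in X(\C)^H$, then $[a,x]$ lies in $N$ and in $\dcl(b,\CC)$. Since $N\prec\MM$, it lies in $\dcl(b,\CC(N))=\dcl(b)$.
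\end{proof}

Let $T$ be a $G$-torsor on $Y$, with $\dim Y>0$. To a set $\{y_1,\dots,y_n\}$ of $n$ distinct points, attach the set of $n$-tuples having one entry in each $T_{y_i}$, in any order. This defines a $G\wr\Sn$-torsor $T^{(n)}$ on the symmetric power $Y^n/\Sn$.

\begin{Lemma}\label{products}
(i) If $T$ and $T'$ are full torsors on $Y$ and $Y'$, then $T\times T'$ is full on $Y\times Y'$.
\newline
(ii) If $T$ is full on $Y$, where $\dim Y>0$ and $a(Y)=0$, then $T^{(n)}$ is full.
\end{Lemma}

\begin{proof}
(i) First, $T_b$ remains full over $be$ whenever $e$ is independent from $b$. Otherwise some formula $\varphi(x,b,e,z)$ defines a proper nonempty subset of $T_b$ for some $z$ in $\CC$. This is a first order property of $(b,e)$. As $\tp(e/b)$ is finitely satisfiable in $M$, we could take $e$ in $M$, contradicting fullness.

Let $(b,b')$ be generic in $Y\times Y'$. Take $a\in T_b$, and take $a'\in T'_{b'}$ with $a'b'$ independent from $b$. By the previous paragraph, $T_b$ is full over $bb'a'$ and $T'_{b'}$ is full over $bb'$. So $H_{(a,a')}\leq G\times G'$ contains $G\times1$ and projects onto $G'$.

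(ii) Let $(b_1,\dots,b_n)$ be generic in $Y^n$. By (i), $\Aut(\MM/b_1,\dots,b_n,\CC)$ is transitive on $\prod_i T_{b_i}$. By Fact \ref{azero} for $Y^n$, every permutation of the $b_i$ is induced by an automorphism fixing $\CC$ pointwise. Such an automorphism fixes the point $\{b_1,\dots,b_n\}$ of $Y^n/\Sn$, and transitivity on the fibre of $T^{(n)}$ follows.
\end{proof}

The next lemma is how we will reach groups that are not defined over $\C$.

\begin{Lemma}\label{transfer}
Let $\pi:Y\to S$ be a surjective holomorphic map of compact varieties with irreducible fibres $Y_s$. Let $(G_s)$ and $(T_y)$ be $\emptyset$-definable families, indexed by nonempty Zariski open subsets of $S$ and $Y$, where $G_s$ is an algebraic group and $T_y$ is a $G_{\pi(y)}$-torsor. Suppose that $T$ restricts to a full $G_s$-torsor on $Y_s$ for all $s$ in a Zariski dense set $\Sigma\subseteq S(M)$. Then $T_b$ is full over $b$ for $b$ generic in $Y$.
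\end{Lemma}

\begin{proof}
If not, there is a formula $\varphi(x,y,z)$ such that $b$ satisfies the following condition on $y$: for some $z$ in $\CC$, the formula $\varphi(x,y,z)$ defines a proper nonempty subset of $T_y$. This condition is first order, so it holds on a nonempty Zariski open set $U\subseteq Y$. The image $\pi(U)$ contains a nonempty Zariski open set, and hence some $s\in\Sigma$. The generic points of $Y_s$ then lie in $U$, contradicting fullness on $Y_s$.
\end{proof}

\section{Galois groups over a two-dimensional torus}

\begin{Theorem}\label{torus}
Let $Y$ be a two-dimensional complex torus with $a(Y)=0$, and let $b$ be a generic point of $Y$. Every connected complex algebraic group has a full torsor on $Y$. Consequently, a connected algebraic group over $\CC$ is the Galois group of a stationary $\CC$-internal type over $b$ if and only if it is isomorphic to a group defined over $\C$.
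\end{Theorem}

The last sentence follows from the preceding one. One direction is Lemma \ref{types}. For the other, a $b$-definable group which is definably isomorphic to an algebraic group is already so in the prime model $N$ over $b$, and $\CC(N)=\C$.

We construct the torsors for commutative groups, then for semisimple groups, and then add the unipotent radical.

\subsection{Commutative groups}

In this subsection the torus $Y$ may have any dimension, as will be needed in Section 5. Write $Y=\Lambda_\C/(W+\Lambda)$, where $\Lambda$ is the period lattice, $\Lambda_\C=\Lambda\otimes\C$, and $W$ is a complex subspace with $\Lambda_\C=W\oplus\Lambda_\R$.

Let $D$ be a connected commutative complex algebraic group, and let $\mu:W\to\Lie D$ be $\C$-linear. Define $T_\mu$ to be the quotient of $(\Lambda_\C/\Lambda)\times D$ by the action of $W$ given by
$$w\cdot(z,x)=(z+w,\;x+\exp\mu(w)).$$
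It is a holomorphic principal $D$-bundle on $Y$.

Every proper algebraic subgroup of $D$ lies in the kernel of a surjection $q:D\to D'$, where $D'$ is $\G_a$, $\G_m$, or a nonzero abelian variety. There are only countably many kernels with $D'\neq\G_a$, because $D$ has countably many characters and $D/D_{\aff}$ has countably many algebraic subgroups.

\begin{Proposition}\label{commutative}
Suppose that $a(Y)=0$, and that $\mu(W)$ lies in the Lie algebra of no proper algebraic subgroup of $D$. Then $T_{t\mu}$ is full for all but countably many $t\in\C$.
\end{Proposition}

\begin{proof}
Suppose $T_{t\mu}$ is not full. Its group lies in the kernel of some $q:D\to D'$ as above. Put $\mu'=dq\circ\mu$, which is nonzero by hypothesis. By Lemma \ref{sections}, the induced $D'$-bundle has a meromorphic section. This is a $\Lambda$-periodic meromorphic map $\phi$ from $\Lambda_\C$ to $\overline{D'}$, generically with values in $D'$, such that
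$$\phi(z+w)=\phi(z)+\exp(t\mu'(w))\qquad(w\in W).$$
Let $\omega$ be the Maurer--Cartan form of $D'$. The meromorphic form $\phi^*\omega$ is invariant under $W+\Lambda$. Its coefficients in linear coordinates are therefore meromorphic functions on $Y$, and hence constants. So $\phi(z)=x_0+\exp\lambda(z)$ for a linear map $\lambda:\Lambda_\C\to\Lie D'$, and
$$\lambda(\Lambda)\subseteq\ker(\exp),\qquad \lambda|_W=t\mu'.$$
If $D'=\G_a$, then $\lambda=0$ and so $t=0$. Otherwise there are countably many choices of $\ker q$. For each, the first condition leaves countably many $\lambda$, and each $\lambda$ determines at most one $t$.
\end{proof}

\subsection{Semisimple groups}

For the rest of Section 4, $Y$ is as in Theorem \ref{torus}. Its canonical bundle is trivial, and it contains no curves. So a line bundle with a nonzero section is trivial, and the section vanishes nowhere.

Let $P$ be a holomorphic $G$-bundle on $Y$ with group $H$, and let $V$ be a representation of $G$. A nonzero section of $P(V)\otimes L$, for $L$ a line bundle, gives a meromorphic section of the bundle of lines in $P(V)$. Conversely, such a meromorphic section determines a coherent rank one subsheaf of $P(V)$, whose double dual is a line bundle. So Lemma \ref{sections} gives
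\begin{equation}\label{lines}
H\text{ stabilizes a line in }V\iff H^0(Y,P(V)\otimes L)\neq0\text{ for some }L\in\Pic(Y).
\end{equation}
We will remove all these sections by deforming $P$. The first order argument is of the kind introduced by Green and Lazarsfeld \cite{GL}.

\begin{Lemma}\label{deform}
Let $G$ be connected and semisimple. Let $P_0$ be a holomorphic $G$-bundle on $Y$ with $H^0(\ad P_0)=0$, and let $\xi\in H^1(\ad P_0)$. Assume that for every nontrivial irreducible representation $V$, every line bundle $L$, and every nonzero $\sigma\in H^0(P_0(V)\otimes L)$, the map
$$\C\oplus H^1(\OO_Y)\to H^1(P_0(V)\otimes L),\qquad(t,\eta)\mapsto(t\xi+\eta)\cdot\sigma$$
is injective. Then some deformation of $P_0$ is full.
\end{Lemma}

\begin{proof}
Serre duality and the Killing form give $H^2(\ad P_0)=0$, so the deformations of $P_0$ are unobstructed. Represent $\xi$ by a harmonic form. Kuranishi's construction gives a holomorphic family $(P_t)$ over a disc, with Dolbeault operators $\bar\partial+\alpha(t)$, where $\alpha(t)=t\xi+O(t^2)$ uniformly on $Y$.

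Fix a nontrivial irreducible $V$ and a connected component $\Pi$ of $\Pic(Y)$. By semicontinuity, the pairs $(t,L)$ with $L\in\Pi$ and $H^0(P_t(V)\otimes L)\neq0$ form a closed analytic set. Since $\Pi$ is compact, the projection of this set to the disc is analytic. It is thus countable or the whole disc.

Suppose it is the whole disc. Then there are such pairs $(t_j,L_j)$ with $0\neq t_j\to0$ and $L_j\to L$. Realize $L_j$ on the smooth bundle $L$ by the operator $\bar\partial_L+\eta_j$, with constant $(0,1)$-forms $\eta_j\to0$. We obtain smooth sections $\sigma_j$ of $P_0(V)\otimes L$, of $L^2$-norm $1$, with
$$\bar\partial\sigma_j+(\alpha(t_j)+\eta_j)\sigma_j=0.$$
By the elliptic estimate and Rellich's lemma, a subsequence converges in $L^2$ to a holomorphic section $\sigma$ of norm $1$. Put $\epsilon_j=|t_j|+|\eta_j|$. We may assume that $(t_j,\eta_j)/\epsilon_j$ tends to some $(t,\eta)\neq0$. The closed form $(t\xi+\eta)\sigma$ is the $L^2$-limit of the exact forms $-\bar\partial\sigma_j/\epsilon_j$. So it is orthogonal to the harmonic forms, and its class vanishes. This contradicts the assumption.

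There are countably many pairs $(V,\Pi)$. So we can choose $t$ such that, by \eqref{lines}, the group $H$ of $P_t$ stabilizes no line in any nontrivial irreducible representation. By Chevalley's theorem, $H$ is the stabilizer of a line in some representation of $G$. This line projects to zero in each nontrivial irreducible summand. It is therefore fixed by $G$, and $H=G$.
\end{proof}

We apply this twice. The first application is essentially Toma's existence theorem for strongly irreducible bundles \cite[Chapter II]{Toma}, and the idea of deforming an extension is that of \cite{EF}. We give a proof because we need every $Y$ and arbitrarily large $c_2$.

\begin{Lemma}\label{sl2}
For every $n\geq3$ there is a full holomorphic $SL_2$-bundle on $Y$ with $c_2=n$.
\end{Lemma}

\begin{proof}
Take $L\in\Pic^0(Y)$ with $L^2$ nontrivial, so that $L^{-2}$ has no cohomology. Let $I$ be the ideal sheaf of $n$ distinct points. As $H^2(L^{-2})=0$, Serre's construction gives an extension
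$$0\to\OO_Y\xrightarrow{\;e\;}F\to L^2\otimes I\to0,$$
with $F$ locally free, where the section $e$ vanishes transversally at the $n$ points and nowhere else. Let $P_0$ be the $SL_2$-bundle given by $F\otimes L^{-1}$. Then $\ad P_0$ is the bundle $\End_0F$ of traceless endomorphisms. For $j\geq1$ we have exact sequences
$$0\to\Sym^{j-1}F\xrightarrow{\;e\;}\Sym^jF\to L^{2j}\otimes I^j\to0,$$
and $H^0(L'\otimes I^j)=0$ for every line bundle $L'$. It follows that:
\begin{itemize}
\item[(a)] $H^0(\Sym^kF\otimes L')$ is zero unless $L'$ is trivial, in which case it is $\C e^k$;
\item[(b)] multiplication by $e$ is injective from $H^1(\Sym^{j-1}F)$ to $H^1(\Sym^jF)$.
\end{itemize}

Consider the map $\End_0F\to F$, $u\mapsto u(e)$. Away from the $n$ points it is surjective with kernel $L^{-2}$. Its kernel is reflexive, so equals $L^{-2}$ everywhere, and its cokernel has finite support. As $H^2(L^{-2})=0$, the map $H^1(\End_0F)\to H^1(F)$ is surjective.

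If $u\in H^0(\End_0F)$, then $u(e)=ce$ for a constant $c$, by (a). Differentiating at a zero $y$ of $e$ gives $u(y)=c\cdot\mathrm{id}$, so $c=0$. Thus $u\in H^0(L^{-2})=0$.

By Riemann--Roch, $h^1(F)\geq n>2=h^1(\OO_Y)$. So we can choose $\xi\in H^1(\End_0F)$ with $\xi\cdot e\notin H^1(\OO_Y)\cdot e$. For $k\geq1$ and $(t,\eta)\neq0$, (b) now gives
$$(t\xi+\eta)\cdot e^k=e^{k-1}\,(kt\,\xi\cdot e+\eta\cdot e)\neq0.$$
In view of (a), Lemma \ref{deform} applies.
\end{proof}

\begin{Remark}\label{schur}
Let $\Phi$ be a $\C$-linear functor from the semisimple finite-dimensional representations of a group to vector spaces. Let $\mathfrak v=\bigoplus V_i$, with each $V_i$ irreducible and $\dim\Phi(V_i)\geq\dim\mathfrak v$. Then there is $\theta\in\Phi(\mathfrak v)$ such that $f_*\theta\neq0$ for every nonzero morphism $f$ with source $\mathfrak v$.
\end{Remark}

To see this, identify isomorphic summands, and choose $\theta=(\theta_i)$ so that the $\theta_i$ belonging to each isomorphism type are linearly independent. After composing $f$ with a projection, we may assume that its target is irreducible. By Schur's lemma, $f_*\theta$ is then a nontrivial linear combination of the $\theta_i$ of that type.

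The second application starts from a principal $SL_2$, a device used by Balaji \cite{Balaji} to construct stable bundles on projective surfaces.

\begin{Proposition}\label{semisimple}
Every connected semisimple complex group $G$ has a full holomorphic bundle on $Y$.
\end{Proposition}

\begin{proof}
Let $SL_2\to G$ be a principal homomorphism. By Kostant \cite{Kostant}, $\mathfrak g=\Lie G$ has no nonzero $SL_2$-invariants. Take a full $SL_2$-bundle $Q$ with $c_2=n\geq\dim\mathfrak g$, and let $P_0$ be the induced $G$-bundle. By Lemma \ref{sections}, $H^0(\ad P_0)=0$. Riemann--Roch gives
$$h^1(Q(\Sym^k\C^2))\geq n\,k(k+1)(k+2)/6\geq n\qquad(k\geq1).$$
So Remark \ref{schur} provides $\xi\in H^1(Q(\mathfrak g))$ with $f_*\xi\neq0$ for every nonzero $SL_2$-map $f$ with source $\mathfrak g$.

Let $V$, $L$ and $\sigma$ be as in Lemma \ref{deform}, and note that $P_0(V)=Q(V)$. By Lemma \ref{sections}, the line generically spanned by $\sigma$ comes from an $SL_2$-stable line $\C v\subseteq V$. The vector $v$ is fixed by $SL_2$, so it defines a nowhere vanishing section of $Q(V)$. Then $\sigma$ is $v$ times a nonzero section of $L$. Hence we may assume that $L=\OO_Y$ and $\sigma=v$.

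Write $V=V^{SL_2}\oplus V'$ as an $SL_2$-module. The map $f:\mathfrak g\to V$, $x\mapsto xv$, is $SL_2$-equivariant, so takes its values in $V'$. It is nonzero because $V$ is a nontrivial irreducible $G$-module. So $\xi\cdot\sigma=f_*\xi$ is a nonzero element of $H^1(Q(V'))$. On the other hand, $\eta\cdot\sigma=\eta\otimes v$ lies in the complementary summand $H^1(\OO_Y)\otimes V^{SL_2}$. The assumption of Lemma \ref{deform} follows.
\end{proof}

\subsection{The unipotent radical}

Holomorphic bundles on $Y$ no longer suffice: as $h^1(\OO_Y)=2$, no holomorphic $\G_a^3$-bundle is full. We will allow a singularity at one point.

Let $\nu:\widetilde Y\to Y$ be the blow-up of a point. Its exceptional curve $E$ is the only curve on $\widetilde Y$, and is a canonical divisor. For a vector bundle $\mathcal V$ on $Y$, put $\mathcal V[k]=\nu^*\mathcal V\otimes\OO(kE)$.

\begin{Lemma}\label{blowup}
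Let $\mathcal V$ have rank $r>0$.
\begin{itemize}
\item[(i)] $H^2(\mathcal V[k])=0$ for all large $k$.
\item[(ii)] $h^1(\mathcal V[k])$ tends to infinity with $k$.
\item[(iii)] $H^1(\mathcal V[k])\to H^1(\mathcal V[k+1])$ is injective for $k\geq0$.
\end{itemize}
\end{Lemma}

\begin{proof}
For $k\geq 1$, the space in (i) is dual to the space of sections of $\mathcal V^\vee$ vanishing to order at least $k-1$ at the point. For (ii), $\chi(\mathcal V[k])=\chi(\mathcal V)-rk(k-1)/2$. For (iii), the restriction of $\mathcal V[k+1]$ to $E$ is $\OO_{\PP^1}(-k-1)^r$, which has no nonzero sections.
\end{proof}

As in Kovacic's work on the differential inverse problem \cite{Kovacic}, fullness will be checked after making the unipotent radical abelian.

\begin{proof}[Proof of Theorem \ref{torus}]
Let $G$ be a connected complex algebraic group, and let $U_0$ be the unipotent radical of $G_{\aff}$. By Fact \ref{groups}(i) and the Levi decomposition, $G$ is a quotient of $U_0\rtimes R$, where
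$$R=D\times K,\qquad D=G_{\ant}\times\G_m^r,$$
and $K$ is connected and semisimple. All representations of $R$ factor through $\G_m^r\times K$, and so are semisimple.

Let $\mathfrak u=\mathfrak u_1\oplus\dots\oplus\mathfrak u_c$ be the free nilpotent Lie algebra on the $R$-module $\mathfrak u_1=\Lie U_0$, where $c$ is the nilpotency class of $U_0$. Let $U$ be the corresponding unipotent group. Then $G$ is a quotient of $U\rtimes R$, and it suffices to find a full torsor for the latter.

The group $D$ has no quotient $\G_a$. So the Lie algebras of its proper algebraic subgroups lie in countably many proper subspaces, and Proposition \ref{commutative} gives a full $D$-bundle $T_\mu$. Let $P$ be its fibre product with a full $K$-bundle. The group of $P$ projects onto $D$ and onto $K$. Its commutator subgroup is then $1\times K$, so $P$ is a full $R$-bundle.

By Lemma \ref{blowup} and Remark \ref{schur}, we can fix $k\geq0$ and $\theta\in H^1(P(\mathfrak u_1)[k])$ such that:
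\begin{itemize}
\item[(a)] $H^2(P(\mathfrak u_j)[jk])=0$ for $j=1,\dots,c$;
\item[(b)] $f_*\theta\neq0$ for every nonzero $R$-map $f$ with source $\mathfrak u_1$.
\end{itemize}
Let an additional factor $\G_m$ act on $\mathfrak u_j$ with weight $j$, and put $\widetilde G=U\rtimes(R\times\G_m)$. The bundles $\nu^*P$ and $\OO(kE)$ define an $(R\times\G_m)$-bundle on $\widetilde Y$, whose vector bundle associated with $\mathfrak u_j$ is $P(\mathfrak u_j)[jk]$. The class $\theta$ lifts it to a bundle with structure group $\mathfrak u_1\rtimes(R\times\G_m)$. The successive obstructions to lifting along the lower central series of $U$ lie in the spaces in (a). So it lifts to a holomorphic $\widetilde G$-bundle $\widetilde P$ on $\widetilde Y$.

Away from $E$, the canonical section of $\OO(kE)$ reduces $\widetilde P$ definably to $U\rtimes R$. This gives a $(U\rtimes R)$-torsor $T$ on $Y$ with $T/U=P$ generically. Its group $H$ therefore projects onto $R$. Let $H_1$ be the image of $H$ in $\mathfrak u_1\rtimes R$.

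\begin{Claim}
$H_1$ contains $\mathfrak u_1$.
\end{Claim}

\begin{proof}[Proof of the claim]
The intersection $H_1\cap\mathfrak u_1$ is an $R$-submodule. If it is proper, let $f:\mathfrak u_1\to V$ be the quotient by it. The image of $H_1$ in $V\rtimes R$ maps isomorphically to $R$. By semisimplicity, it fixes a point of the affine space $V$. By Lemma \ref{sections}, the affine bundle $\widetilde P\times^{\widetilde G}V$ has a meromorphic section.

The class of this affine bundle is $f_*\theta\in H^1(P(V)[k])$, and the section can have poles only along $E$. So $f_*\theta$ maps to zero in $H^1(P(V)[k'])$ for some $k'\geq k$. By Lemma \ref{blowup}(iii), $f_*\theta=0$, contradicting (b).
\end{proof}

Thus $H\cap U$ maps onto $U/[U,U]$. As $U$ is nilpotent, $H$ contains $U$. So $H=U\rtimes R$.
\end{proof}

\section{Arbitrary algebraic groups}

\begin{Theorem}\label{main}
Every algebraic group over $\CC$ is the Galois group of a stationary $\CC$-internal type in $\CCM$.
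\end{Theorem}

Linear groups over $\CC$ are covered by Theorem \ref{torus} for $GL_m$, together with Lemmas \ref{subquotient} and \ref{types}. What remains is mainly the case of commutative groups varying in moduli. We first show that a sufficiently negative vector bundle acts on a compactification of such a family, degenerate fibres included. We then construct a compact base carrying a suitable principal bundle for that vector bundle.

\subsection{An action on the degenerate fibres}

Let $D$ be a connected commutative algebraic group over $\CC$, of dimension $d\geq1$, and let $\overline D$ be as in Fact \ref{groups}(ii). These data are defined over $\C(s_*)$, where $s_*$ is a generic point of a smooth complex projective variety $S$. We may assume that $\dim S\geq1$.

Spread them out over a dense Zariski open set $S^\circ\subseteq S$. We obtain a smooth commutative group scheme $\mathcal D\to S^\circ$ with connected fibres and $\mathcal D_{s_*}=D$. It is open and fibrewise dense in an integral closed subscheme $X^\circ\subseteq S^\circ\times\PP^r$, on which it acts. We may also assume that $\Lie\mathcal D$ has a basis $\xi_1,\dots,\xi_d$. Let $X$ be the closure of $X^\circ$ in $S\times\PP^r$.

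\begin{Lemma}\label{action}
After shrinking $S^\circ$, there is an embedding $S\subseteq\PP^{N-1}$, with tautological line bundle $\ell\subseteq S\times\C^N$, having the following property. The vector bundle $\mathcal V=\ell^{\oplus d}$ acts holomorphically on $X$ over $S$. Over $S^\circ$, the action is given by an isomorphism $\mathcal V\cong\Lie\mathcal D$ followed by the exponential map.
\end{Lemma}

\begin{proof}
We may assume that $S\setminus S^\circ$ is the support of a very ample effective divisor $\Delta$. The $\xi_i$ define commuting vector fields on $X^\circ$, tangent to the fibres.

Cover $X$ by finitely many affine open sets $\operatorname{Spec}B$, each lying over an open set of $S$ on which $\Delta$ has an equation $u$. Each $\xi_i$ is a derivation of $B[1/u]$. Since $B$ is finitely generated, $u^k\xi_i$ preserves $B$ for large $k$. Replacing $\Delta$ by $k\Delta$, we obtain a map from $\OO_S(-\Delta)^{\oplus d}$ to commuting vertical vector fields on $X$. Embed $S$ by $|\Delta|$, so that $\ell=\OO_S(-\Delta)$. Since $X\to S$ is proper, vertical vector fields are complete. Their time one flows give the action.
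\end{proof}

\subsection{A family of tori}

The following families are of the kind introduced by Blanchard \cite{Blanchard}. Put
$$\mathbf E=(\C^N\oplus\C^N)^d,\qquad\mathbf E_\R=\{(u,\bar u):u\in\C^N\}^d,\qquad W_s=(\ell_s\oplus\ell_s^\perp)^d\quad(s\in S),$$
where $\perp$ refers to the \emph{bilinear} form $\sum u_iv_i$. Then $\mathbf E_\R$ is a real form of $\mathbf E$, and the $W_s$ form a holomorphic subbundle $W$ of $S\times\mathbf E$, of rank $Nd$. If $(u,\bar u)\in\ell_s\oplus\ell_s^\perp$, then $\sum|u_i|^2=0$. Hence
$$\mathbf E=W_s\oplus\mathbf E_\R\qquad\text{for every }s\in S.$$

It follows that for any lattice $\Lambda\subseteq\mathbf E_\R$, the quotient
$$Y=\big((S\times\mathbf E)/W\big)/\Lambda$$
is a compact complex manifold. The projection $\pi:Y\to S$ is a submersion, whose fibres are the tori $Y_s=\Lambda_\C/(W_s+\Lambda)$. Moreover, $S\times(\mathbf E/\Lambda)\to Y$ is a holomorphic principal bundle under $\pi^*W$. The feature we need is that the projections $\ell\oplus\ell^\perp\to\ell$ give a \emph{surjective} holomorphic bundle map $\mu:W\to\mathcal V$.

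\begin{Proposition}\label{family}
For a suitable $\Lambda$, there are a Zariski dense set $\Sigma\subseteq S^\circ(\C)$ and a $\emptyset$-definable family $(T_y)$ of $\mathcal D_{\pi(y)}$-torsors, indexed by $\pi^{-1}(S^\circ)$, with the following property. For each $s\in\Sigma$, we have $a(Y_s)=0$ and $T$ is full on $Y_s$.
\end{Proposition}

\begin{proof}
Let $\Sigma\subseteq S^\circ(\C)$ be any countable Zariski dense set. For fixed $s$, the map $\mathbf E_\R\to\mathbf E/W_s$ is an $\R$-linear isomorphism onto a complex vector space of dimension $Nd\geq2$. In such a space, the real bases whose associated torus has positive algebraic dimension form a meagre set. By Baire's theorem, we can choose $\Lambda$ so that $a(Y_s)=0$ for all $s\in\Sigma$.

For $s\in\Sigma$, the map $\mu_s:W_s\to\Lie\mathcal D_s$ is surjective. By Proposition \ref{commutative} and the countability of $\Sigma$, there is a single $t\in\C$ such that $T_{t\mu_s}$ is full on $Y_s$ for all $s\in\Sigma$.

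Using Lemma \ref{action}, let $\overline T$ be the quotient of $(\mathbf E/\Lambda)\times X$ by the action
$$w\cdot(z,x)=(z+w,\;(t\mu(w))\cdot x),\qquad w\in W_s,\ x\in X_s,\ s\in S.$$
Concretely, cover $Y$ by open sets $U_\alpha$ over which $S\times(\mathbf E/\Lambda)\to Y$ has holomorphic sections. Then $\overline T$ is glued from the spaces $U_\alpha\times_SX$ by the action of holomorphic sections of $\pi^*\mathcal V$. So $\overline T$ is a complex space, proper over $Y$, and therefore compact. The closed subvariety $X\setminus\mathcal D$ is $\mathcal V$-invariant, so the pieces $U_\alpha\times_S\mathcal D$ glue to a Zariski open subset $T$ of $\overline T$.

The group scheme $\mathcal D$ acts on $T$ by translation, and we check that this action is definable. The closure in $X\times_SX\times_SX$ of the graph of addition on $\mathcal D$ is an algebraic subvariety. By continuity, it is invariant under the simultaneous action of $\mathcal V$ on the first and third factors. Its pullbacks to the $U_\alpha$ therefore glue to a closed analytic subset of $\overline T\times X\times\overline T$. The intersection of this subset with $T\times\mathcal D\times T$ is the graph of the action.

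Finally, for $s\in\Sigma$, the restriction of $T$ to $Y_s$ is $T_{t\mu_s}$ by construction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $G$ be an algebraic group over $\CC$, with $n$ connected components. Embed $(G^0)_{\aff}$ in some $GL_m$, and put $D=(G^0)_{\ant}\times\G_m$; the last factor only ensures that $\dim D\geq1$. By Fact \ref{groups}(i), $G^0$ is a quotient of a subgroup of $GL_m\times D$. So by \eqref{KK}, $G$ is obtained from
$$\Gamma=(GL_m\times D)\wr\Sn$$
by passing to subgroups and quotients. By Lemmas \ref{subquotient} and \ref{types}, it is enough to find a full $\Gamma$-torsor.

Apply Proposition \ref{family} to $D$, obtaining $Y\to S$, $\Sigma$ and $T$. By Theorem \ref{torus}, there is a full $GL_m$-torsor $T_0$ on a two-dimensional torus $Y_0$ with $a(Y_0)=0$. Let $Z\to S$ be the quotient by $\Sn$ of the $n$-fold fibre power of $Y_0\times Y\to S$. Then $Z$ is a compact variety, with irreducible fibres $Z_s=(Y_0\times Y_s)^n/\Sn$.

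The torsors $(T_0\times T|_{Y_s})^{(n)}$, under the groups $(GL_m\times\mathcal D_s)\wr\Sn$, form a $\emptyset$-definable family on a Zariski open subset of $Z$. By Lemma \ref{products}, this family is full on $Z_s$ for each $s\in\Sigma$. Let $b$ be a generic point of $Z$ lying over $s_*$. By Lemma \ref{transfer}, the fibre over $b$ is a full $\Gamma$-torsor over $b$. \qed

\begin{Remark}
By \cite[Lemma 4.11]{JJP}, every realization of a $\CC$-internal type over $\emptyset$ lies in $\dcl(\CC)$. So Theorems \ref{torus} and \ref{main} hold equally for Galois groups relative to $\CC_{int}$, the family of all such types. Thus every nonrigid algebraic group occurs as a witness to the failure of the strong canonical base property in $\CCM$, in the sense of \cite[Theorem 4.6]{JJP}.
\end{Remark}

\section{Fibrations of K\"ahler type}

A compact variety is of \emph{K\"ahler type} if it is bimeromorphic to a compact K\"ahler manifold. This class is closed under products, subvarieties and meromorphic images. We say that a tuple is of K\"ahler type if its locus is. An algebraic group over $\CC$ is a \emph{K\"ahler Galois group} if it is the Galois group of a stationary $\CC$-internal type $\tp(a/b)$ with $(a,b)$ of K\"ahler type.

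\begin{Proposition}
Connected complex algebraic groups, and linear algebraic groups over $\CC$, are K\"ahler Galois groups.
\end{Proposition}

\begin{proof}
We use the notation of the proof of Theorem \ref{torus}. The manifold $\widetilde P/\widetilde G_{\aff}$ is the fibre product over $Y$ of $\widetilde Y$ and the compact complex torus $T_\mu/D_{\aff}$. So it is compact K\"ahler. Over it, $\widetilde P$ is a principal bundle with linear structure group, and so embeds definably in the projectivization of a vector bundle. Hence the points of $T$ are of K\"ahler type, which proves the first assertion.

For the second, apply Lemmas \ref{subquotient} and \ref{types} to subgroups of $GL_m$. All the tuples used there are definable over points of the given torsor and of $\CC$.
\end{proof}

\subsection{A counterexample}

\begin{Theorem}\label{kahler}
Let $A$ be a principally polarized abelian variety over $\CC$, of dimension $g\geq3$, whose moduli point is generic over $\C$. Then $A$ is not a K\"ahler Galois group.
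\end{Theorem}

We will use the following relative form of Kodaira's projectivity criterion.

\begin{Fact}[{Claudon--H\"oring \cite[Theorem 1.1]{CH}}]\label{projective}
Let $f:X\to Y$ be a surjective holomorphic map with connected fibres between compact K\"ahler manifolds. If $f^*:H^0(Y,\Omega^2_Y)\to H^0(X,\Omega^2_X)$ is an isomorphism, then $X$ carries an $f$-ample line bundle.
\end{Fact}

\begin{Lemma}\label{forms}
Let $g\geq3$, and let $\tau$ be a holomorphic submersion from a ball $U$ to the Siegel space of genus $g$. Every closed holomorphic $2$-form on $\mathcal A_U=(U\times\C^g)/(\Z^g+\tau\Z^g)$ is pulled back from $U$.
\end{Lemma}

\begin{proof}
Write the form on $U\times\C^g$ as
$$\sum_{i<j}c_{ij}\,dz_i\wedge dz_j+\sum_idz_i\wedge\beta_i+\gamma,$$
where $\beta_i$ and $\gamma$ involve no $dz_j$. The antisymmetric matrix $c=(c_{ij})$ is constant along the fibres. The entries of $c$ and of $c\tau$ are periods of the form on the fibres. As the form is closed, they are constant on $U$. So $c\,d\tau=0$, and since $\tau$ is a submersion, $c=0$.

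Now use invariance under $z\mapsto z+n+\tau m$, for $n,m\in\Z^g$. It shows that the $\beta_i$ are periodic, hence independent of $z$, and that
$$\gamma(z+n+\tau m)-\gamma(z)=-\sum_{i,j}m_j\,d\tau_{ij}\wedge\beta_i.$$
The $z$-derivatives of $\gamma$ are thus periodic, so $\gamma$ is affine in $z$. Being $\Z^g$-periodic, it is independent of $z$. Hence $\sum_id\tau_{ij}\wedge\beta_i=0$ for each $j$.

The forms $d\tau_{ij}$ with $i\leq j$ are pointwise linearly independent. By Cartan's lemma, every $\beta_i$ lies in the span of $d\tau_{1j},\dots,d\tau_{gj}$, for each $j$. The spans for $j=1$ and $j=2$ meet in the line spanned by $d\tau_{12}$, which is not in the span for $j=3$. So all the $\beta_i$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kahler}]
Suppose that $A$ is a K\"ahler Galois group, witnessed by a type $p$. By the binding group theorem in the form of \cite[Section 2]{MP}, after adding parameters from $\CC$ there is a full $A$-torsor whose elements are tuples of realizations of $p$. So we have a full $A$-torsor $T$ over a tuple $b$, and $a\in T$, with $(a,b)$ of K\"ahler type. Adding further parameters from $\CC$, we may assume that the polarization of $A$ and a level $3$ structure are defined over $b$.

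Choose a holomorphic map $f:X\to Y$ of compact K\"ahler manifolds which represents $(a,b)\mapsto b$ at the generic points. Its fibres are connected, because $\tp(a/b)$ is stationary. The moduli point of $A$ gives a dominant meromorphic map from $Y$ to the fine moduli space. Choose a dense Zariski open set $Y^\circ$ over which $f$ is smooth and on which the moduli map is a holomorphic submersion. Let $\mathcal A\to Y^\circ$ be the induced family, and put $X^\circ=f^{-1}(Y^\circ)$.

The torsor structure gives a bimeromorphic map $(x,u)\mapsto(x,x+u)$ from $X^\circ\times_{Y^\circ}\mathcal A$ to $X^\circ\times_{Y^\circ}X^\circ$. Choose a point $(x,u)$ at which it is a local biholomorphism, and a section of $f$ through $x$ over a small ball $U$. Restricting to this section gives a meromorphic map $\phi:\mathcal A_U\dashrightarrow X$ over $Y$, which is a local biholomorphism at $u$.

Let $\sigma$ be a holomorphic $2$-form on $X$. It is closed, as $X$ is compact K\"ahler. By Hartogs' theorem $\phi^*\sigma$ is holomorphic on $\mathcal A_U$, and by Lemma \ref{forms} it comes from $U$. So the contraction of $\sigma$ with vertical tangent vectors vanishes on a nonempty open subset of $X^\circ$, and hence on all of $X^\circ$. Since $\sigma$ is closed and the fibres are connected, $\sigma=f^*\gamma$ on $X^\circ$ for a holomorphic form $\gamma$ on $Y^\circ$.

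For a K\"ahler form $\omega$ on $X$, the current $f_*(\sigma\wedge\omega^g)$ is $\bar\partial$-closed of type $(2,0)$. It is therefore a holomorphic form on $Y$. On $Y^\circ$ it is a nonzero constant multiple of $\gamma$, so $\gamma$ extends to $Y$. By Fact \ref{projective}, $X$ carries an $f$-ample line bundle $L$.

For large $m$, $X$ embeds over $Y$ in $\PP(f_*L^m)$. After a modification of $Y$, the pullback of $f_*L^m$ modulo torsion is a vector bundle, of rank $r$ say. Let $e$ be a frame of its fibre at $b$. Then $a=h(e)$ for a function $h$ definable over $b$ and $\CC$. Let $H_e\leq GL_r$ be the group attached to $e$ in the torsor of frames. The map $k\mapsto h(ek)-a$ is a definable homomorphism from $H_e$ onto $H_a=A$. This is impossible, as $H_e$ is linear.
\end{proof}

Theorem \ref{main} settles the inverse problem for $\CCM$. Its K\"ahler version, which we have not settled, leads to the following.

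\begin{Question}
Which abelian varieties over $\CC$ are K\"ahler Galois groups? Is the generic principally polarized abelian surface one of them?
\end{Question}

\end{document}
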